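# The narrowest confidence band for a monotone trend under short and long memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe a nondecreasing trend in stationary noise. For Gaussian noise with any Hurst index $H\in[1/2,1)$, we determine how close to a smooth trend a confidence band can lie if it is valid for all nondecreasing trends. We obtain exact constants for both the area of the band and its largest distance from the trend. One band attains both constants for all $H$, without estimating $H$, the spectrum or the derivative of the trend. Its effective critical value is half the customary one. The result is new even for independent errors, where it improves Dümbgen's bounds by the factor $2^{2/3}$. A variant is valid for non-Gaussian noise of any Hermite rank. We also find the exact uniform error of isotonic least squares under long memory.

## 1. The problem and previous work

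We observe
$$Y_i=\mu_i+\epsilon_i,\qquad \mu_i=m(i/n),\qquad 1\le i\le n,$$
where $m:[0,1]\to\mathbb R$ is nondecreasing and $(\epsilon_i)_{i\in\mathbb Z}$ is centered and strictly stationary. A band $(L_i,U_i)_{i\le n}$ is *honest at level $1-\alpha$* for a given noise law if
$$\liminf_{n\to\infty}\ \inf_{\mu_1\le\dots\le\mu_n}\mathbb P_\mu(L_i\le\mu_i\le U_i\text{ for all }i)\ge1-\alpha .$$
We allow $\alpha=0$. By monotonicity, such a band extends to the points between the design points.

**Dependent noise.** Pointwise limit laws for the isotonic estimator are in [1, 9]. Bagchi, Banerjee and Stoev [3] constructed pointwise intervals that avoid estimating $m'$. Their band joins intervals at a fixed number of points, so its width does not tend to zero. For long-range dependence (LRD) they write that "the confidence bands question under LRD using isotonic methods remains a hard open problem". Kernel methods, such as [7] for long memory and [16] for monotone trends with short memory, need a smooth trend for their validity.

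**Independent noise.** The benchmark is Dümbgen [12], who treats Gaussian white noise of known variance $\sigma^2$. Put $\delta=(2\sigma^2m'\log n/n)^{1/3}$. He proved that each edge of an honest band must somewhere be at distance $(1-o(1))\delta$ from a smooth $m$. For his multiscale band he proved the upper bounds $\delta$ at a fixed point and $2^{2/3}\delta$ uniformly. The method has been extended to several dimensions [8] and to random designs [11]. Bands based on the isotonic estimator are in [20], and its uniform error for independent data is in [13].

To our knowledge, the optimal constants for bands were unknown even for independent errors, and no theory of optimal monotone bands existed under long memory.

## 2. Results

Put $S_k=\epsilon_1+\dots+\epsilon_k$, $v_k=\|S_k\|_2/k$ and $v(x)=v_{\lceil x\rceil}$. We use three conditions.

**(R)** The sequence $v_k$ is regularly varying with index $H-1$, for some $H\in(0,1)$.

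**(S)** The noise is Gaussian, with $\mathbb E\epsilon_0\epsilon_j=\int_{-\pi}^{\pi}\cos(jx)f(x)\,dx$ for an even $f$ with $\inf f>0$. Either $H=1/2$ and $f$ is continuous at $0$, or $1/2<H<1$ and $f$ is regularly varying at $0$ with index $1-2H$.

**(T)** For some $C$ and $\beta\ge1/2$, we have $\|S_k\|_p\le Cp^\beta\|S_k\|_2$ for all $k\ge1$ and $p\ge2$. Also
$$\lim_{c\downarrow0}\limsup_{k\to\infty}\mathbb P(|S_k|\le c\|S_k\|_2)=0.$$

Condition (S) covers Gaussian invertible ARMA processes, long-memory FARIMA processes, and fractional Gaussian noise with $H\ge1/2$. It implies (R), because dominated convergence in the Fejér integral gives
$$v_k^2\sim c_H\frac{f(1/k)}k,\qquad c_H=\int_{\mathbb R}4\sin^2(y/2)\,|y|^{-1-2H}dy. \tag{1}$$
Gaussian noise satisfying (R) satisfies (T). Section 8 gives non-Gaussian examples. We freely use Potter's bounds and the uniform convergence theorem for regularly varying functions [4].

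Let $\theta=(1-H)/(2-H)$. Define $d_n$ and $\rho_n$, up to asymptotic equivalence, by
$$d_n\sim v(nd_n),\qquad \rho_n\sim v(n\rho_n)\sqrt{2\theta\log n}.$$
Here $d_n$ is the pointwise rate of isotonic regression. Inverting the regularly varying function $x/v(x)$ gives
$$d_n=n^{-\theta+o(1)},\qquad \rho_n/d_n=(\log n)^{1/(4-2H)+o(1)}. \tag{2}$$
If $\mathbb ES_k^2\sim\sigma^2k^{2H}$, then $\rho_n\sim(2\theta\sigma^2\log n)^{1/(4-2H)}n^{-\theta}$. For $1/2\le H<1$ set
$$\kappa_H=\frac{3-2H}{4(1-H)}\left[\frac{8H(1-H)^2\,\Gamma(H+\frac12)\,\Gamma(5-2H)}{(3-2H)\,\Gamma(\frac52-H)}\right]^{1/(4-2H)}. \tag{3}$$

Fix $0<a<b<1$ and let $\mathcal I=\{i:a\le i/n\le b\}$. Call a nondecreasing $m$ *regular* if it has a positive continuous derivative in a neighborhood of $[a,b]$. Call it *Hölder regular* if this derivative is also Hölder continuous of some positive order. For $i\in\mathcal I$ put
$$\delta_i=\kappa_H\,m'(i/n)^{\theta}\rho_n .$$

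**Theorem 1 (lower bounds).** Assume (S) and let $m$ be regular. Let $(L,U)$ be honest at level $1-\alpha$; it may be designed with knowledge of $f$ and tailored to $m$. For every $\eta>0$, each of the following events has probability at least $1-\alpha-o(1)$ under $m$:

(a) $\max_{i\in\mathcal I}(U_i-\mu_i)/\delta_i\ge1-\eta$, and likewise the corresponding event for $\mu_i-L_i$;

(b) $\min(U_i-\mu_i,\ \mu_i-L_i)\ge(1-\eta)2^{\theta-1}\delta_i$ for all but $\eta n$ indices $i\in\mathcal I$.

Call a band *sharp at $m$* if, for both $D_i=U_i-\mu_i$ and $D_i=\mu_i-L_i$,
$$\max_{i\in\mathcal I}\frac{D_i}{\delta_i}\to1\qquad\text{and}\qquad\frac1n\sum_{i\in\mathcal I}\Big|\frac{D_i}{\delta_i}-2^{\theta-1}\Big|\to0\qquad\text{in probability}. \tag{4}$$
Its area over $[a,b]$ is then asymptotic to $2^\theta\kappa_H\rho_n\int_a^bm'(t)^\theta dt$.

**Theorem 2 (one band attains both bounds).** There is an explicit band, computed from $Y$ alone, with the following properties.

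(a) It is honest at level $1$ for every Gaussian noise satisfying (R).

(b) Under (S), it is sharp at every Hölder regular $m$.

(c) If (S) holds with $f$ known and $0<\alpha<1$, a variant has coverage at least $1-\alpha$ for every $n$ and every nondecreasing trend, and is sharp at every regular $m$.

**Theorem 3 (non-Gaussian noise).** There is an explicit band $(\tilde L,\tilde U)$, computed from $Y$ alone, that is honest at level $1$ for every noise satisfying (R) and (T). At every Hölder regular $m$,
$$\max_{i\in\mathcal I}(\tilde U_i-\tilde L_i)=O_P\big(d_n(\log n)^\beta\big).$$
Under (S) it also attains the first limit in (4) at these $m$.

**Theorem 4 (isotonic least squares).** Let $\hat\mu$ be the ordinary isotonic least squares estimator. Under (S), for regular $m$ and either sign, $\max_{i\in\mathcal I}\pm(\hat\mu_i-\mu_i)/\delta_i\to1$ in probability.

Thus least squares, although it ignores the dependence, has a uniform error equal to the bound in Theorem 1(a).

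For independent errors, $\kappa_{1/2}=3^{1/3}$ and $\delta_i$ is Dümbgen's $\delta$. In that case Theorem 1(a) is his lower bound, and Theorem 2 closes the gap to it. The optimal width at typical points is
$$(4\sigma^2m'\log n/n)^{1/3},\quad\text{compared with his}\quad(16\sigma^2m'\log n/n)^{1/3}.$$

**Scope.** The width statements are first-order asymptotics, and the tuning sequences below are chosen to keep the proofs short. Coverage is uniform in the trend for each fixed noise law. We do not determine the optimal constant for the maximum of $U_i-L_i$.

## 3. The bands and their coverage

"With high probability" (w.h.p.) means with probability tending to one. We write $X\asymp_PX'$ if both ratios are $O_P(1)$.

### 3.1 A reflection inequality

**Lemma 1.** Let $X$ be a Gaussian vector with any mean and covariance such that $\operatorname{Var}X_j\le\sigma^2$ for all $j$. For $x>0$, with probability at least $1-2e^{-x^2/(2\sigma^2)}$,
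$$\mathbb EX_i\le\tfrac12\big(X_i+\max_jX_j\big)+x\qquad\text{for all }i.$$

*Proof.* The vector $X^*=2\mathbb EX-X$ has the law of $X$. By Gaussian concentration, each of the inequalities
$$\max_jX_j^*\le\mathbb E\max_jX_j+x,\qquad \max_jX_j\ge\mathbb E\max_jX_j-x$$
fails with probability at most $e^{-x^2/(2\sigma^2)}$. When both hold, $2\mathbb EX_i=X_i+X_i^*\le X_i+\max_jX_j+2x$. ∎

For $N$ independent standard normal variables, this upper limit is typically about $\frac12\sqrt{2\log N}$, half the Bonferroni value. It also requires no knowledge of the correlations. For another use of symmetry and concentration in confidence regions, see [2].

### 3.2 Construction

Set
$$A=\lceil e^{\sqrt{\log n}}\rceil,\qquad J=\lceil\log\log n\rceil,\qquad\lambda=(\log n)^{1/4}.$$
For the finitely many $n$ where the following definitions do not make sense, use the trivial band. Split $\{1,\dots,n\}$ into $J$ consecutive cells whose lengths differ by at most one. All upper limits are $+\infty$ on the first and last cells. The other cells are called *inner*.

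For a sequence $x$, write $x[i,l]=(x_i+\dots+x_{i+l-1})/l$. Let $k\le n/A^2$, and let $K\le n/A$ be a multiple of $k$. Define
$$\mathcal W_k=\{k,2k,\dots,\lceil\log n\rceil k\}^J.$$
For $w=(l_1,\dots,l_J)\in\mathcal W_k$, define a forward average and a long central average by
$$x_i^w=\frac1J\sum_{j=1}^Jx[i,l_j],\qquad \bar x_i=x[i-K,2K].$$
For $i$ in an inner cell $I$, put
$$F_i^w=\bar Y_i+\max_{j\in I}(Y_j^w-\bar Y_j),\qquad V_i^{k,K}=\min_{w\in\mathcal W_k}\frac{Y_i^w+F_i^w}2,\qquad\tilde V_i^{k,K}=\min_{w\in\mathcal W_k}F_i^w .$$

We choose $k$ as the scale at which the block means become nearly monotone. Let $\mathcal K$ be the set of powers of two in $[A,n/A^2]$. Let $k_0=\max\mathcal K$ and $n_0=k_0\lfloor n/k_0\rfloor$. For $k\in\mathcal K$, cut $x_1,\dots,x_{n_0}$ into consecutive blocks of length $k$, and let $T_k(x)$ be the total variation of the sequence of block means. Set
$$\hat k=\min\{k\in\mathcal K:T_k(Y)\le2T_{k_0}(Y)\},\qquad\hat d=\hat k\,T_{k_0}(Y)/n .$$
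The upper limits in Theorems 2(a,b) and 3 are
$$U=V^{\hat k,A\hat k}+\lambda\hat d,\qquad\tilde U=\tilde V^{\hat k,A\hat k}+\lambda\hat d .$$
Define $L_i(Y)=-U_{n+1-i}(-Y_n,\dots,-Y_1)$, and define $\tilde L$ in the same way. All our conditions are invariant under this reversal, so we analyze only the upper limits.

### 3.3 The selected scale

**Lemma 2.** Assume (R) and (T).

(a) Along every sequence of nondecreasing vectors $\mu$, we have $v_{\hat k}=O_P(\hat d)$.

(b) If $m$ is fixed and nonconstant on $(0,1)$, then $\hat k\asymp_Pnd_n$ and $\hat d\asymp_Pd_n$.

*Proof.* Each $T_k$ is a seminorm, and the triangle inequality gives $T_{2k}\le T_k$. Put $\tau_k=nv_k/k$. Since $v_{2k}\le v_k$, we have $\tau_{2k}\le\tau_k/2$. We claim that for every deterministic $k=k(n)\in\mathcal K$,
$$T_k(Y)\asymp_PT_k(\mu)+\tau_k. \tag{5}$$

Let $z_1,\dots,z_M$ be the block means of the noise, where $M\sim n/k\to\infty$. Clearly $\mathbb ET_k(\epsilon)\le2\tau_k$. For a fixed integer $h$,
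$$\sum_{j\le M-h}|z_j|\le\sum_{j\le M-h}\Big|\frac{z_j+\dots+z_{j+h-1}}h\Big|+hT_k(\epsilon).$$
Fix $\eta>0$. By (T) and Markov's inequality, there is $c>0$ such that, for large $n$, at least half the terms on the left exceed $cv_k$ with probability at least $1-\eta$. The sum on the right has mean at most $Mv_{hk}\sim Mh^{H-1}v_k$. For large $h$, it is therefore at most $cMv_k/4$ with probability at least $1-\eta$. Hence $T_k(\epsilon)\asymp_P\tau_k$.

The block means of $\mu$ are nondecreasing, so
$$T_k(Y)\ge\sum_j(z_{j+1}-z_j)_+=\tfrac12\big(T_k(\epsilon)+z_M-z_1\big).$$
As $z_M-z_1=o_P(\tau_k)$, this gives $\tau_k=O_P(T_k(Y))$. Together with $|T_k(Y)-T_k(\mu)|\le T_k(\epsilon)$, it proves (5).

(a) Put $t_n=T_{k_0}(\mu)+\tau_{k_0}$, and let $c_n\to\infty$ be arbitrary. Let $k_1$ be the largest element of $\mathcal K$ with $\tau_{k_1}\ge c_nt_n$, if there is one. By (5), w.h.p. $T_{k_1}(Y)>2T_{k_0}(Y)$, and then $\hat k>k_1$. Whether or not $k_1$ exists, we get $\tau_{\hat k}<c_nt_n$ w.h.p. Since $c_n$ was arbitrary,
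$$v_{\hat k}/\hat d=\tau_{\hat k}/T_{k_0}(Y)=O_P(1).$$

(b) Uniformly in $k\in\mathcal K$, we have $T_k(\mu)\to R:=m(1-)-m(0+)>0$. Also $\tau_{k_0}\to0$, so $T_{k_0}(Y)\to R$ in probability. Part (a) gives $\tau_{\hat k}=O_P(1)$. In the other direction,
$$\mathbb P(\hat k>k)\le\mathbb P(T_k(\epsilon)>R/2)+o(1)\le4\tau_k/R+o(1).$$
Since $\tau_k\asymp1$ when $k\asymp nd_n$, and $\tau_{2k}\le\tau_k/2$, both assertions follow. ∎

### 3.4 Coverage in Theorems 2 and 3

Put $e_K=\max_i|\bar\epsilon_i|$, the maximum being over the inner cells. Monotonicity gives $\mu_i\le\mu_i^w$. Both $\epsilon_i^w$ and $\bar\epsilon_i$ are convex combinations of means of $k$ consecutive errors, so their standard deviations are at most $v_k$.

For Gaussian noise, apply Lemma 1 to $(Y_j^w-\bar Y_j)_{j\in I}$ with $\sigma=2v_k$. Its conclusion reads
$$\mu_i^w\le\tfrac12(Y_i^w+F_i^w)-\bar\epsilon_i+x.$$
A union bound over $I$ and $w$ gives
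$$\mathbb P\big(\mu\le V^{k,K}+e_K+x\big)\ge1-2J|\mathcal W_k|\,e^{-x^2/(8v_k^2)}. \tag{6}$$

For arbitrary noise, let $i^*$ maximize $\mu_j^w-\bar\mu_j$ over $j\in I$. This index is deterministic, and for all $i\in I$,
$$\mu_i\le\bar\mu_i+\mu_{i^*}^w-\bar\mu_{i^*}\le F_i^w+2e_K+|\epsilon^w_{i^*}|. \tag{7}$$

If $N\ge2$ variables have $L^p$ norms at most $Cp^\beta$ for all $p\ge2$, their largest absolute value has mean $O((\log N)^\beta)$; take $p=\max(2,\log N)$. Since $v_{2Ak}\le CA^{-(1-H)/2}v_k$, this gives
$$\mathbb E\max_{k\in\mathcal K}\frac{e_{Ak}}{v_k}\le C(\log n)^{1+\beta}A^{-(1-H)/2}\to0. \tag{8}$$

The number of triples $(k,I,w)$ with $k\in\mathcal K$ is $\exp(O((\log\log n)^2))$. For Gaussian noise, (6) with $x=\sqrt\lambda\,v_k$ and (8) show that w.h.p.
$$\mu\le V^{k,Ak}+2\sqrt\lambda\,v_k\qquad\text{for all }k\in\mathcal K.$$
Under (T), the maximum of $|\epsilon_{i^*}^w|/v_k$ over all triples is $O_P((\log\log n)^{2\beta})=o_P(\sqrt\lambda)$. So (7) and (8) give the same statement for $\tilde V$.

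By Lemma 2(a), $2\sqrt\lambda\,v_{\hat k}\le\lambda\hat d$ w.h.p. All of this holds along every sequence of nondecreasing $\mu$. This proves Theorem 2(a) and the honesty claim in Theorem 3.

For Theorem 2(c), take $k=\lceil nd_n\rceil$ and $\mathcal K'=\{2^jk:j\ge0,\ 2^jk\le n/A\}$. Let $M=J|\mathcal W_k||\mathcal K'|$ and define
$$U=\min_{K\in\mathcal K'}\Big\{V^{k,K}+v_{2K}\sqrt{2\log(8n^2/\alpha)}\Big\}+v_k\sqrt{8\log(8M/\alpha)}. \tag{9}$$
The probability that $e_K>v_{2K}\sqrt{2\log(8n^2/\alpha)}$ for some $K\in\mathcal K'$ is at most $\alpha/4$. By (6), $\mathbb P(\mu\le U)\ge1-\alpha/2$ for every $n$ and every nondecreasing $\mu$.

## 4. The extremal problem

The constant comes from an optimal recovery problem, in the spirit of [10, 12]. Here it has an explicit solution for every $H\in[1/2,1)$.

Let $G$ be the identity if $H=1/2$, and otherwise let
$$G\phi(x)=H(2H-1)\int|x-y|^{2H-2}\phi(y)\,dy .$$
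Then $Q(\phi)=\int\phi\,G\phi$ is the variance of the integral of $\phi$ against standard fractional Brownian motion. With $\hat\phi(y)=\int e^{-\mathrm ixy}\phi(x)\,dx$, the operator $G$ has Fourier multiplier $2\pi c_H^{-1}|y|^{1-2H}$. The dual form
$$\mathcal E(\Psi)=\frac{c_H}{4\pi^2}\int|\hat\Psi(y)|^2|y|^{2H-1}dy$$
therefore satisfies $\mathcal E(G\phi)=Q(\phi)$. For $H=1/2$ it is the squared $L^2$ norm. For $H>1/2$, Plancherel's theorem gives a constant $c_H'>0$ such that
$$\mathcal E(\Psi)=c_H'\iint\frac{(\Psi(x)-\Psi(y))^2}{|x-y|^{2H}}\,dx\,dy. \tag{10}$$

**Lemma 3.** Let $\ell,r,\eta>0$.

(a) There is a finite mixture $\phi$ of uniform densities on intervals $(0,t]$ such that
$$\ell\int x\phi(x)\,dx+r\sqrt{Q(\phi)}\le(1+\eta)\kappa_H\ell^\theta r^{1-\theta}.$$

(b) There is $\Psi\in C_c^\infty(\mathbb R)$ with $\Psi'\ge-\ell$, $\mathcal E(\Psi)\le r^2$ and $\Psi(0)\ge(1-\eta)\kappa_H\ell^\theta r^{1-\theta}$.

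*Proof.* If $\phi$ and $\Psi$ work for $(\ell,r)$, then $\phi(\cdot/h)/h$ and $t\Psi(\cdot/h)$ work for $(t\ell/h,\,trh^{1-H})$. So it suffices to treat one pair $(\ell,r)$.

Put $\nu=H-\frac12$ and consider the Beta density
$$\phi_*(x)=\frac{x^{-\nu}(1-x)^{1-\nu}}{B(1-\nu,2-\nu)},\qquad0<x<1 .$$
It is decreasing and has mean $\bar x=(1-\nu)/(3-2\nu)$. For $0<\nu<\frac12$, $x\in[0,1]$ and $j\in\{0,1\}$, the classical identity of Pólya and Szegő [17] states that
$$\int_0^1\frac{|x-y|^{2\nu-1}(y-\frac12)^j}{(y(1-y))^\nu}\,dy=\frac\pi{\sin\pi\nu}(1-2\nu)^j\big(x-\tfrac12\big)^j .$$
Hence $G\phi_*(x)=g_0-g_1x$ on $[0,1]$, where
$$g_0=(1-\nu)c,\qquad g_1=(1-2\nu)c,\qquad c=\frac{(1+2\nu)\Gamma(1+\nu)\Gamma(3-2\nu)}{\Gamma(2-\nu)} .$$
For $\nu=0$ this formula is immediate on $(0,1)$. In both cases,
$$Q_*:=Q(\phi_*)=g_0-g_1\bar x=\frac{2(1-\nu)c}{3-2\nu}.$$

Take $(\ell,r)=(g_1,\sqrt{Q_*})$. Substitution shows that (3) equals $(g_0/g_1)(g_1^2/Q_*)^{1/(4-2H)}$. Therefore
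$$\ell\bar x+r\sqrt{Q_*}=g_0=\kappa_H\ell^\theta r^{1-\theta}.$$
To get (a), approximate $\phi_*$ from below by nonincreasing step functions, normalize, and use monotone convergence.

For (b), we first check that $G\phi_*(x)+g_1x$ is nondecreasing on $\mathbb R$. This is clear if $\nu=0$. If $\nu>0$, then $G\phi_*$ increases on $(-\infty,0]$ and is continuous at $1$. For $x>1$,
$$-(G\phi_*)'(x)\le H(2H-1)(1-2\nu)\int_0^1(1-y)^{2\nu-2}\phi_*(y)\,dy=g_1,$$
because $B(1-\nu,\nu)=\pi/\sin\pi\nu$.

Since $G\phi_*$ vanishes at infinity, $(G\phi_*-\varepsilon)_+$ has compact support for $\varepsilon>0$. Let $\Psi$ be its convolution with a smooth probability density supported in $[-\varepsilon,0]$. Both operations preserve the lower bound $-g_1$ on slopes. Neither increases $\mathcal E$, by (10) or the $L^2$ formula. Finally, $\Psi(0)\ge g_0-(1+g_1)\varepsilon$. ∎

## 5. Upper bounds on the width

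For $w=(l_1,\dots,l_J)$, put $\bar w=(2J)^{-1}\sum_jl_j$ and $M^w=\max_{1\le i\le n}\epsilon_i^w$.

**Lemma 4.** Assume (S), and let $k\asymp nd_n$ be deterministic. For any $\ell,r,\eta>0$ there are deterministic $w=w(n)\in\mathcal W_k$ such that w.h.p.
$$\ell\bar w/n+rM^w\le(1+\eta)\kappa_H\ell^\theta r^{1-\theta}\rho_n .$$

*Proof.* Take $\phi=\sum_j\pi_jt_j^{-1}1_{(0,t_j]}$ from Lemma 3(a), with $\eta/2$ in place of $\eta$. By (2), $n\rho_n/k\to\infty$ and $n\rho_n/k=o(\log n)$. Also $J\to\infty$. So we can choose $w\in\mathcal W_k$ whose entries take values asymptotic to $t_jn\rho_n$, with relative frequencies tending to $\pi_j$. Then $\bar w/n\sim\rho_n\int x\phi(x)\,dx$.

Condition (R) and the identity $2\mathbb ES_lS_{l'}=\mathbb ES_l^2+\mathbb ES_{l'}^2-\mathbb ES_{|l-l'|}^2$ give
$$\operatorname{Var}\epsilon_i^w\sim v(n\rho_n)^2Q(\phi).$$
A grid in $[1,n]$ with spacing $\Delta=\lceil n\rho_n/\log n\rceil$ has $n^{\theta+o(1)}$ points. By the Gaussian tail bound, the maximum of $\epsilon^w$ on this grid is at most $(\sqrt{Q(\phi)}+o_P(1))\rho_n$.

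If $|i-i'|\le\Delta$, the standard deviation of $\epsilon_i^w-\epsilon_{i'}^w$ is at most
$$\frac{C}{n\rho_n}\max_{j\le\Delta}\|S_j\|_2=o(v(n\rho_n)).$$
A union bound over $i$ shows that moving each $i$ to its nearest grid point costs $o_P(\rho_n)$ uniformly. The choice of $\phi$ now gives the claim. ∎

Suppose $m'\le\ell$ on an interval whose $n$-fold dilation contains a cell $I$ and all windows used on $I$. Put $e^*=\max_{j\in I}|\bar Y_j-\mu_j|$. Since $\mu_j^w\le\mu_j+\ell\bar w/n$, for $i\in I$ we have
$$F_i^w-\mu_i\le\ell\bar w/n+M^w+2e^*, \tag{11}$$
$$\tfrac12(Y_i^w+F_i^w)-\mu_i\le\ell\bar w/n+\tfrac12M^w+\tfrac12\epsilon_i^w+e^*. \tag{12}$$
If $\varpi$ is a modulus of continuity of $m'$ on that interval, Taylor's formula gives
$$e^*\le e_K+(K/n)\,\varpi(K/n)+O(1/n). \tag{13}$$

**Proof of Theorem 2(b).** By Lemma 2(b) and (2), $\lambda\hat d=o_P(\rho_n)$. Also, outside an event of arbitrarily small probability, $\hat k$ takes one of a bounded number of deterministic values of order $nd_n$. We may therefore fix such a $k$ and take $K=Ak$. Since $A=n^{o(1)}$ and $m'$ is Hölder, (8) and (13) give $e^*=o_P(d_n)$, uniformly over the cells meeting $\mathcal I$.

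Cover $[a,b]$ by finitely many intervals such that $m'$ is nearly constant in a neighborhood of each. The cells have length $o(n)$, so on each interval we may use (12) with $\ell$ close to $m'$.

Lemma 4 with $r=1$ gives $\max_{\mathcal I}(U_i-\mu_i)/\delta_i\le1+o_P(1)$. Lemma 4 with $r=\frac12$ gives, for any $\eta>0$ and w.h.p.,
$$U_i-\mu_i\le(2^{\theta-1}+\eta)\delta_i+\tfrac12|\epsilon_i^w|\qquad\text{for all }i\in\mathcal I,$$
where $w$ is deterministic on each interval of the cover. Since $\mathbb E|\epsilon_i^w|\le v_k=o(\rho_n)$,
$$\frac1n\sum_{i\in\mathcal I}\Big(\frac{U_i-\mu_i}{\delta_i}-2^{\theta-1}\Big)_+\to0\quad\text{in probability}.$$
The reverse inequalities follow from Theorem 1 with $\alpha=0$, proved below, and the fact that $U\ge\mu$ w.h.p. ∎

**Proof of Theorem 2(c).** The last term of (9) is $o(\rho_n)$. Fix $B\ge1$ and choose $K\in\mathcal K'$ between $Bn\rho_n$ and $2Bn\rho_n$. Continuity of $m'$ makes the last two terms of (13) $o(\rho_n)$. Both $e_K$ and the term containing $v_{2K}$ in (9) are w.h.p. at most $CB^{H-1}\rho_n$, with $C$ independent of $B$. Repeating the preceding proof and letting $B\to\infty$ gives the upper halves of (4).

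For the lower halves we apply Theorem 1 to a slightly wider band. Let $\alpha_n=1/\log n$. Replacing $\alpha$ by $\alpha_n$ in (9) changes $U$ by $O(v_k\sqrt{\log\log n})=o(\rho_n)$ uniformly, since $v_{2K}\le v_k$. The resulting band is honest at level $1$, so Theorem 1 with $\alpha=0$ applies to it. ∎

**Proof of the width claims in Theorem 3.** As before, we may fix $k\asymp nd_n$, and $e^*=o_P(d_n)$. For $w=(k,\dots,k)$, condition (T) gives $M^w=O_P(d_n(\log n)^\beta)$. Now use (11) and $\lambda\hat d=O_P(d_n(\log n)^{1/4})$. Under (S), use (11), Lemma 4 with $r=1$, and Theorem 1(a). ∎

## 6. Proof of Theorem 1

We first show that the correlated experiment contains no more information about a suitable family of perturbations than a sequence of independent normal observations.

### 6.1 A covariance bound

Write $\|\Phi\|_*^2=\int(1+y^4)|\hat\Phi(y)|^2dy=2\pi(\|\Phi\|_2^2+\|\Phi''\|_2^2)$.

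**Lemma 5.** Under (S), there are numbers $\eta_k\to0$, as the real parameter $k\to\infty$, such that for all $\Phi\in C_c^\infty$ and all finitely supported real sequences $(c_j)$,
$$\Big(\sum_jc_j\Phi(j/k)\Big)^2\le\frac{\mathcal E(\Phi)+\eta_k\|\Phi\|_*^2}{v(k)^2}\,\operatorname{Var}\sum_jc_j\epsilon_j .$$

*Proof.* Poisson summation gives $\sum_j\Phi(j/k)e^{-\mathrm ijy/k}=k\Theta(y)$, where $\Theta(y)=\sum_{l\in\mathbb Z}\hat\Phi(y+2\pi kl)$. By Parseval and Cauchy–Schwarz, the inequality holds with the factor
$$\frac k{4\pi^2f(1/k)}\int_{|y|\le\pi k}|\Theta(y)|^2R_k(y)\,dy,\qquad R_k(y)=\frac{f(1/k)}{f(y/k)},$$
in front of the variance.

By (S), $R_k(y)\to|y|^{2H-1}$ uniformly on bounded subsets of $\mathbb R\setminus\{0\}$. Potter's bounds and $\inf f>0$ give $R_k(y)\le C(1+|y|)$ for $|y|\le\pi k$. Hence $R_k(y)\le|y|^{2H-1}+o(1)(1+y^4)$ uniformly on this range.

On the same range, Cauchy–Schwarz gives
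$$|\Theta(y)-\hat\Phi(y)|^2\le Ck^{-4}\sum_{l\ne0}|y+2\pi kl|^4\,|\hat\Phi(y+2\pi kl)|^2 .$$
Thus $\int_{|y|\le\pi k}|\Theta-\hat\Phi|^2R_k\le Ck^{-3}\|\Phi\|_*^2$. The lemma follows from (1) and $\mathcal E(\Phi)\le C\|\Phi\|_*^2$. ∎

### 6.2 Reduction to independent observations

Fix $0<r<r'<1$ and a small $\eta>0$, and put $k=n\rho_n$. Divide $\mathcal I$, apart from a remainder of size $o(n)$, into $N=n^{\theta+o(1)}$ consecutive blocks of length $\lceil k\log n\rceil$. In block $u$, choose a sign $\sigma_u$ and an index $i_u$ at distance at least $k\sqrt{\log n}$ from both ends. All estimates below are uniform in these choices.

Let $\ell_u=(1-\eta)m'(i_u/n)$. Rescale one fixed function from Lemma 3(b) to obtain $\Psi_u$ for the pair $(\ell_u,r)$. Define
$$\Phi_u(x)=\sigma_u\Psi_u\big(\sigma_u(x-i_u/k)\big),\qquad\psi_u(i)=\rho_n\Phi_u(i/k).$$
For large $n$, the vector $\psi_u$ is supported inside block $u$, and $\psi_u(i+1)-\psi_u(i)\ge-\ell_u/n$. Therefore $\mu^\omega=\mu+\sum_u\omega_u\psi_u$ is nondecreasing for every $\omega\in\{0,1\}^N$. Moreover,
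$$\sigma_u\psi_u(i_u)\ge(1-\eta)^2r^{1-\theta}\delta_{i_u}. \tag{14}$$

The $\Phi_u$ are bounded in $\|\cdot\|_*$. Their supports have bounded length and mutual distances at least $|u-u'|\sqrt{\log n}$. The cross terms in $\mathcal E$ vanish if $H=1/2$. If $H>1/2$, they are $O((|u-u'|\sqrt{\log n})^{-2H})$ by (10), so their row sums tend to zero. Hence, uniformly in $z\in\mathbb R^N$,
$$\mathcal E\Big(\sum_uz_u\Phi_u\Big)\le(r^2+o(1))|z|^2,\qquad\Big\|\sum_uz_u\Phi_u\Big\|_*^2\le C|z|^2 .$$

Put $s=r'\sqrt{2\log N}$, and note that $\rho_n^2/v(k)^2\sim2\log N$. Apply Lemma 5 to $\sum_uz_u\Phi_u$ and maximize over $|z|=1$. For large $n$ this gives
$$\sum_u\langle c,\psi_u\rangle^2\le s^2\operatorname{Var}\langle c,\epsilon\rangle\qquad\text{for all }c\in\mathbb R^n .$$
So $\operatorname{Cov}(\epsilon)-s^{-2}\sum_u\psi_u\psi_u^{\mathsf T}$ is the covariance matrix of a centered Gaussian vector $\epsilon'$. The data with mean $\mu^\omega$ can thus be realized as
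$$Y=\mu+s^{-1}\sum_uy_u\psi_u+\epsilon',\qquad y_u=s\omega_u+\zeta_u,$$
where the $\zeta_u$ are independent standard normal variables, independent of $\epsilon'$.

Write $\mathbb P_0$ for the law with $\omega=0$, and define
$$\mathcal B=\{u:\ \mu_{i_u}+\psi_u(i_u)\notin[L_{i_u},U_{i_u}]\}.$$
If the band covers $\mu^\omega$, then $\omega_u=0$ for all $u\in\mathcal B$.

### 6.3 Part (a)

Take all signs positive. Let $\omega$ have a single $1$ in a uniformly random position. Under this mixture, honesty gives $\mathbb P(|\mathcal B|=N)\le\alpha+o(1)$.

The likelihood ratio of $y$ with respect to $\mathbb P_0$ is $N^{-1}\sum_ue^{sy_u-s^2/2}$. Restrict each term to the event $y_u\le s+\sqrt s$. Under $\mathbb P_0$, the restricted terms are independent, have mean tending to $1$, and are bounded by $e^{s^2/2+s^{3/2}}=o(N)$. Hence the likelihood ratio tends to $1$ in $L^1(\mathbb P_0)$, and $\mathbb P_0(|\mathcal B|=N)\le\alpha+o(1)$.

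Now use (14) and let $r\uparrow1$ and $\eta\downarrow0$. Negative signs give the claim for $L$.

This argument used only *pointwise* honesty: coverage at each single index of $\mathcal I$, uniformly in the index and the trend. We need this in Section 7.

### 6.4 Part (b)

Now take $r<r'<\frac12$. Let the $\omega_u$ be independent Bernoulli variables with mean $p=N^{-3/4}$. The exponent $3/4$ is the transition point of Ingster's detection boundary [15]. The likelihood ratio of $y$ has mean $1$ and second moment
$$\big(1+p^2(e^{s^2}-1)\big)^N\le\exp\big(N^{2r'^2-1/2}\big)\to1 .$$
So the total variation distance between the laws of $(y,\epsilon')$ under the mixture and under $\mathbb P_0$ tends to zero.

Given $(y,\epsilon')$, the set $\mathcal B$ is determined, and the $\omega_u$ are independent with odds $\frac p{1-p}e^{sy_u-s^2/2}$. All but $o_P(N)$ indices have $y_u\ge-\sqrt s$, and for these the odds are at least $N^{-3/4-r'^2-o(1)}$. Suppose that $\mathcal B$ contains $\eta N/2$ such indices. Then the posterior probability of coverage is at most
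$$\big(1+N^{-3/4-r'^2-o(1)}\big)^{-\eta N/2}\to0,$$
because $r'^2<\frac14$. Honesty therefore forces $\mathbb P(|\mathcal B|\ge\eta N)\le\alpha+o(1)$ under the mixture. Hence
$$\mathbb P_0(|\mathcal B|\ge\eta N)\le\alpha+o(1). \tag{15}$$

Finally, choose the pairs $(i_u,\sigma_u)$ independently and uniformly among their allowed values. The bound (15) persists, and under $\mathbb P_0$ these choices are independent of $Y$. Call $i\in\mathcal I$ *narrow* if
$$\min(U_i-\mu_i,\ \mu_i-L_i)<(1-\eta)^2r^{1-\theta}\delta_i.$$
By (14), if $i_u$ is narrow then $u\in\mathcal B$ for at least one of the two signs.

Only $o(n)$ indices of $\mathcal I$ are excluded as values of the $i_u$. So if at least $3\eta n$ indices are narrow, then given $Y$ the count $|\mathcal B|$ is a sum of independent indicators with mean at least $(\frac32\eta-o(1))N$. Chebyshev's inequality and (15) yield
$$\mathbb P_0(\text{at least }3\eta n\text{ indices are narrow})\le\alpha+o(1).$$
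Let $r\uparrow\frac12$ and $\eta\downarrow0$. ∎

## 7. Proof of Theorem 4

By reversal it suffices to treat the plus sign. We use the convex minorant and max–min descriptions of $\hat\mu$ [18].

*Upper bound.* Let $i\in\mathcal I$, and let $u\le i$ be the first index of the constant piece of $\hat\mu$ containing $i$. The convex minorant touches the cumulative sum diagram at $u-1$, so $\hat\mu_i\le Y[u,l]$ for all $l\le n-u+1$. Hence, for $w\in\mathcal W_k$ with $k=\lceil nd_n\rceil$,
$$\hat\mu_i\le Y_u^w\le\mu_i^w+M^w .$$
Apply Lemma 4 with $r=1$ on the intervals of a fine finite cover of $[a,b]$. This gives $\max_{\mathcal I}(\hat\mu_i-\mu_i)/\delta_i\le1+o_P(1)$.

*Lower bound.* With the same $k$, the max–min formula gives, for every nondecreasing $\mu$ and $i\le n-k$,
$$\hat\mu_{i+k}\ge\mu_i-\sup_{l>k}|\epsilon[i,l]| .$$
Dyadic decomposition and Potter's bounds give
$$\Big\|\max_{l\le2^j}|S_l|\Big\|_4\le\sum_{h=0}^j2^{(j-h)/4}\|S_{2^h}\|_4\le C2^jv_{2^j}.$$
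Summing over $2^j\ge k$ shows that $\sup_{l>k}|S_l|/l=O_P(v_k)=O_P(d_n)$. Thus $U_i=\hat\mu_{i+k}+\lambda d_n$ and $L_i=-\infty$ are pointwise honest at level $1$.

Apply Section 6.3 on an interval in the interior of $[a,b]$. Since $\lambda d_n=o(\rho_n)$ and $\mu_{i+k}-\mu_i=O(d_n)$ there, we get $\max_{\mathcal I}(\hat\mu_i-\mu_i)/\delta_i\ge1-o_P(1)$. ∎

## 8. Non-Gaussian examples for Theorem 3

Given (R), condition (T) holds in each of the following cases.

**Linear processes.** Let the innovations $\xi_j$ be i.i.d. and centered, with $\|\xi_0\|_p\le Cp^{\gamma}$ for all $p\ge2$. The Marcinkiewicz–Zygmund inequality gives the moment bound with $\beta=\gamma+\frac12$. The second part of (T) follows from the central limit theorem for linear processes with diverging variance [14, Theorem 18.6.5].

**Polynomials of any Hermite rank.** Let $\epsilon_i$ be a fixed centered polynomial of degree $q$ in finitely many consecutive values of a stationary Gaussian sequence. Hypercontractivity gives $\beta=q/2$. The Carbery–Wright inequality [5] gives $\mathbb P(|S_k|\le c\|S_k\|_2)\le Cq\,c^{1/q}$. This includes noise whose partial sums have Rosenblatt or higher Hermite limits.

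**The long-memory model of [3], with an exponential moment.** Let $\epsilon_i=h(\xi_i)$, where $\xi$ is a standard stationary Gaussian sequence whose covariances are regularly varying with index in $(-1,0)$. Suppose that $h$ has Hermite rank one and $\mathbb Ee^{c|h(\xi_0)|}<\infty$ for some $c>0$. By [19], $S_k/\|S_k\|_2$ is asymptotically normal and $\mathbb ES_k^2\asymp k\Lambda$, where $\Lambda=\sum_{|j|<k}|\mathbb E\xi_0\xi_j|\le2k$.

The covariance matrix of $(\xi_1,\dots,\xi_k)$ is at most $\Lambda$ times the identity. The Gaussian Hölder inequality [6] then gives
$$\mathbb Ee^{tS_k}\le\big(\mathbb Ee^{t\Lambda h(\xi_0)}\big)^{k/\Lambda}\le e^{Ct^2k\Lambda}\qquad\text{for }|t|\Lambda\le c/2 .$$
Taking $|t|$ to be a small multiple of $(k\Lambda)^{-1/2}$ proves (T) with $\beta=1$.

## References

1. D. Anevski and O. Hössjer. A general asymptotic scheme for inference under order restrictions. *Ann. Statist.* 34 (2006).
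2. S. Arlot, G. Blanchard and E. Roquain. Some nonasymptotic results on resampling in high dimension, I: Confidence regions. *Ann. Statist.* 38 (2010).
3. P. Bagchi, M. Banerjee and S. Stoev. Inference for monotone functions under short- and long-range dependence: confidence intervals and new universal limits. *J. Amer. Statist. Assoc.* 111 (2016). arXiv:1401.3034.
4. N. Bingham, C. Goldie and J. Teugels. *Regular Variation*. Cambridge University Press, 1987.
5. A. Carbery and J. Wright. Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$. *Math. Res. Lett.* 8 (2001).
6. W.-K. Chen, N. Dafnis and G. Paouris. Improved Hölder and reverse Hölder inequalities for Gaussian random vectors. *Adv. Math.* 280 (2015).
7. S. Csörgő and J. Mielniczuk. Nonparametric regression under long-range dependent normal errors. *Ann. Statist.* 23 (1995).
8. A. Datta, S. Mukherjee and B. Sen. Optimal confidence bands for shape-restricted regression in multidimensions. arXiv:2401.12753.
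9. J. Dedecker, F. Merlevède and M. Peligrad. Invariance principles for linear processes with application to isotonic regression. *Bernoulli* 17 (2011).
10. D. Donoho. Asymptotic minimax risk for sup-norm loss: solution via optimal recovery. *Probab. Theory Related Fields* 99 (1994).
11. C. Doss and R. O. VandenBerg. Adaptive confidence bands for a continuous treatment effect curve under shape constraints. arXiv:2611.33440.
12. L. Dümbgen. Optimal confidence bands for shape-restricted curves. *Bernoulli* 9 (2003). arXiv:1312.6466.
13. C. Durot, V. Kulikov and H. Lopuhaä. The limit distribution of the $L_\infty$-error of Grenander-type estimators. *Ann. Statist.* 40 (2012).
14. I. Ibragimov and Yu. Linnik. *Independent and Stationary Sequences of Random Variables*. Wolters-Noordhoff, 1971.
15. Yu. Ingster. Some problems of hypothesis testing leading to infinitely divisible distributions. *Math. Methods Statist.* 6 (1997).
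16. T. Luo and W. Wu. Simultaneous inference for monotone and smoothly time-varying functions under complex temporal dynamics. arXiv:2310.02177.
17. G. Pólya and G. Szegő. Über den transfiniten Durchmesser (Kapazitätskonstante) von ebenen und räumlichen Punktmengen. *J. Reine Angew. Math.* 165 (1931).
18. T. Robertson, F. Wright and R. Dykstra. *Order Restricted Statistical Inference*. Wiley, 1988.
19. M. Taqqu. Weak convergence to fractional Brownian motion and to the Rosenblatt process. *Z. Wahrsch. Verw. Gebiete* 31 (1975).
20. F. Yang and R. F. Barber. Contraction and uniform convergence of isotonic regression. *Electron. J. Stat.* 13 (2019).
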